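# A Sharp Computational Threshold for Exact Community Recovery in Inhomogeneous Multilayer Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks observed on a common set of nodes often have communities that are related but not identical. We study estimation of the shared, global communities in the inhomogeneous multilayer stochastic block model, with $K$ communities, a constant flipping probability and a growing number of bounded-degree layers. We give a polynomial-time algorithm whose error exponent is an explicit belief propagation quantity. Our main result assumes the conjecture that weak recovery below the Kesten–Stigum threshold takes exponential time. When the layers lie below that threshold and are weakly correlated with the global labels, we prove that no subexponential-time algorithm has a better exponent. This determines the computational threshold for exact recovery, including its constant. For every $K\ge 11$ there are parameters at which exhaustive search needs fewer layers by an arbitrarily large factor. There the minimax rate cannot be attained efficiently: all but $n^{1-c}$ labels are easy to find, and the rest are statistically determined but hard to compute. For two communities we prove, with no conjecture, that the same algorithm is optimal among all estimators.

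## 1 Introduction

Community detection asks for a partition of the nodes of a network into groups with similar connection patterns. Its standard setting is the stochastic block model (SBM). With a fixed number of communities, finding a partition that is slightly better than random appears to be computationally hard for some parameters [8]. Once a nearly correct partition is available, however, computation is no longer an obstacle. Re-estimating each label from its neighbors attains the optimal error exponent and the exact recovery threshold [1, 2, 11, 30].

Many datasets consist of several networks, called layers, whose communities differ from one layer to the next. The *inhomogeneous multilayer stochastic block model* (IMLSBM) [6, 25] describes this situation. For $t\in[0,1]$, define the stochastic matrix
$$T_t(x,y)=t\,\mathbf 1\{x=y\}+\frac{1-t}{K},\qquad x,y\in[K].$$
Given global labels $z^\star\in[K]^n$, the labels and edges of layers $\ell=1,\dots,L$ are drawn independently as
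$$z^{(\ell)}_i\sim T_\varepsilon(z^\star_i,\cdot),\qquad A^{(\ell)}_{ij}\sim \mathrm{Bern}\Big(\frac{d_\ell}{n}\,K\,T_{\theta_\ell}\big(z^{(\ell)}_i,z^{(\ell)}_j\big)\Big),\quad i<j. \tag{1}$$
A label is flipped with probability $\rho=(1-\varepsilon)(K-1)/K$. Layer $\ell$ has mean degree $d_\ell$ and contrast $\theta_\ell$. Only the graphs are observed, and the goal is to estimate $z^\star$.

Chen, Liu and Ma [6] found the minimax rate, with its sharp exponent, for $K=2$ and $\rho=o(1)$. They attained it in polynomial time by initialization followed by refinement. They also proposed an algorithm for $K\ge3$ and left its theory open. For constant $\rho$, their upper bound requires consistent estimates of the labels of every layer, and these do not exist at bounded degree.

Two questions remain. Can the minimax rate always be attained efficiently? If not, what is the best rate that can? Under the standard hardness conjecture for the single-layer SBM, we answer the first question negatively, and we answer the second exactly in a regime where the two rates differ.

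### 1.1 Main Contributions

Throughout, $K\ge2$ and $\varepsilon\in(0,1)$ are fixed. The *types* $(d_\ell,\theta_\ell)$ are known and belong to a fixed finite set $\Theta\subset(0,\infty)\times(0,1)$. The number of layers $L$ tends to infinity with $n$.

Our rates are expressed through a *tree model*. Take a Galton–Watson tree with $\mathrm{Poisson}(d)$ offspring and root $o$. The root has a uniform label $\sigma_o$, and labels pass from parent to child through $T_\theta$. Each vertex $v$ carries an independent *hint* $s_v\sim T_\varepsilon(\sigma_v,\cdot)$. The hints play the role of the global labels.

For $r\ge2$, let $\mu_r$ be the posterior law of $\sigma_o$ given the tree to depth $r$ and the hints at depths $1,\dots,r-1$. It is computed by belief propagation (BP). Then $\nu_r=T_\varepsilon\mu_r$ is the posterior law of $s_o$. Define
$$I_r(d,\theta)=-\log\Big(K\,\mathbb E\sqrt{\nu_r(1)\nu_r(2)}\Big),\qquad I=\lim_{r\to\infty}I_r,\qquad \mathcal I=\sum_{\ell=1}^L I(d_\ell,\theta_\ell). \tag{2}$$
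By Jensen's inequality $I_r$ is nondecreasing in $r$. Also $0<I_2\le I\le-\log(1-\varepsilon)$, so $\mathcal I\asymp L$.

#### 1.1.1 The best efficient rate

A polynomial-time algorithm misclusters a proportion at most $e^{-(1-\eta)\mathcal I}$ of the nodes, for any fixed $\eta>0$ (Theorem 4.1).

Our main result is the converse (Theorem 2.7). Assume the Kesten–Stigum conjecture. If every type has $d\theta^2<1$ and $\varepsilon$ is below a positive constant, then no subexponential-time algorithm improves the exponent $\mathcal I$. In particular, the computational threshold for exact recovery is
$$\mathcal I=\log n .$$
The conjecture says only that a single sparse graph cannot be clustered better than chance. The conclusion is an exact constant.

For $K=2$, the same converse holds for all parameters and all estimators, unconditionally (Theorem 2.8). In that case $I_r=-\log\mathbb E\sqrt{1-\varepsilon^2(\mu_r(1)-\mu_r(2))^2}$. This reduces to the quantity $J_\rho=-\log 2\sqrt{\rho(1-\rho)}$ of [6] when the layer label is determined perfectly.

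#### 1.1.2 A gap for exact recovery

Take identical layers with $\lambda=d\theta^2<1$ for which weak recovery is statistically possible. Such layers exist for every $K\ge11$. Exhaustive search then recovers $z^\star$ exactly from $O(\varepsilon^{-2}\log n)$ layers. Under the conjecture, the number that efficient algorithms need for small $\varepsilon$ is
$$\frac{\log n}{I}=(1+O(\varepsilon))\,\frac{4(1-\lambda)}{K\lambda}\,\varepsilon^{-4}\log n .$$
Between these two thresholds, almost exact recovery is easy and the last $n^{1-c}$ labels are hard (Corollary 4.4). The reason is that optimal refinement would have to estimate the layer labels, and these remain hard to estimate even when the global labels are known.

#### 1.1.3 Method and scope

The lower bound has two parts. First, a cavity argument carried out for efficient algorithms shows that none of them can improve on BP in a single layer. Second, a tensorization inequality turns this statement, which has additive error, into one about events of probability $e^{-\Theta(L)}$.

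The hardness results are conditional. The range of $\varepsilon$ they cover depends on the constant in the conjecture and is not explicit. In the gap regime we bound the minimax exponent from below but do not compute it. We treat global estimation only.

### 1.2 Related Work

For the IMLSBM with finitely many layers, weak recovery thresholds are studied in [12, 28], and low-degree hardness in [19]. Lei, Zhang and Zhu [17] found a statistical–computational gap for multilayer networks whose layers may be assortative or disassortative. Gaps also occur in a single layer with a growing number of communities [7]. In those settings the difficulty lies in obtaining a first informative estimate. To our knowledge, no gap was previously known for a block model with a fixed number of communities in a regime where almost exact recovery is easy.

Local algorithms with side information are analyzed in [24]. Yu and Polyanskiy [29] proved that they are statistically optimal for two communities. Gu and Polyanskiy [13] extended this to general $K$ at low and at high signal. They also showed that below the Kesten–Stigum threshold weak hints keep BP weak, so that the corresponding tree property can fail. Our Lemma 2.3 builds on that observation and on robust reconstruction [16].

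Moitra and Wein [20] derived exact error rates for efficient tests in the spiked Wigner model from a strengthened low-degree conjecture. Their work is the closest in spirit to ours. The distinguishability of product distributions by efficient tests is studied in [10, 18], with errors that are additive in the number of samples.

We borrow three further ideas. These are cross-validation on held-out edges [9], pinning of random labels [21], and the fact that the residual of a near-optimal efficient predictor is nearly uncorrelated with efficient tests [15, 27].

### 1.3 Paper Organization

Section 2 states the lower bounds. Section 3 describes the algorithm. Section 4 gives its performance and the resulting thresholds. Proofs are in Appendices A–C.

### 1.4 Notation

We write $e_x$ for a standard basis vector of $\mathbb R^K$, $u$ for the uniform probability vector, and $\|\cdot\|$ for the Euclidean norm. Put $\kappa=(1-\varepsilon)/K$, so that all entries of $T_\varepsilon$ and $\nu_r$ lie in $[\kappa,1]$. For a measure $Q$ we write $Q(f)=\int f\,dQ$. Constants $C$ do not depend on $n$ or $L$.

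In a graph, $B_r(i)$ is the subgraph formed by the edges with an endpoint at distance less than $r$ from $i$. Given hints on the nodes, we evaluate $\mu_r$ and $\nu_r$ on $B_r(i)$ when it is a tree, and set both to $u$ otherwise. Neither uses the hint of $i$.

## 2 Fundamental Limits and Costs of Computation

**Parameter space and loss.** Let $\mathcal Z_n$ be the set of label vectors whose community sizes are within $n^{2/3}$ of $n/K$. The loss is
$$\mathcal L(\hat z,z)=\min_\pi \frac1n\#\{i:\pi(\hat z_i)\ne z_i\},$$
where $\pi$ ranges over permutations of $[K]$. Exact recovery means zero loss. We write $\mathbb P_z$ for model (1) with $z^\star=z$, and $\bar{\mathbb P}$ for the model with $z^\star$ uniform on $[K]^n$. Since $\bar{\mathbb P}(z^\star\in\mathcal Z_n)\to1$, lower bounds under $\bar{\mathbb P}$ are also minimax lower bounds over $\mathcal Z_n$.

**The hardness assumption.** An algorithm is *efficient* if it is computed by a sequence of randomized circuits of size $e^{o(n)}$. This includes all polynomial-time algorithms on inputs of polynomial size. Real numbers are carried to polynomially many bits, and we ignore the exponentially small rounding errors.

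In the single-layer model $\mathrm{SBM}_n(d,\theta)$, the labels $\sigma_v$ are independent and uniform. The graph $G$ contains $vw$ with probability $dKT_\theta(\sigma_v,\sigma_w)/n$. Put $\Omega_x=\sigma^{-1}(x)$, and for $S\subseteq[n]$ define
$$f_x(S)=\frac{|S\cap\Omega_x|}{|\Omega_x|},\qquad \mathrm{ov}(S)=\max_{x,y}\,\big(f_x(S)-f_y(S)\big).$$
Weak recovery means finding a set whose overlap $\mathrm{ov}(S)$ is bounded away from zero [3].

**Conjecture 2.1 (Kesten–Stigum conjecture, exponential form).** *If $d\theta^2<1$, there is $c>0$ with the following property. For every $\delta>0$ and every sequence of randomized circuits of size at most $e^{cn}$ that map $G\sim \mathrm{SBM}_n(d,\theta)$ to a set $S$, we have $\mathbb P(\mathrm{ov}(S)>\delta)\to0$.*

This is the prediction of [8, 22], stated for circuits. It is supported by low-degree lower bounds for testing [4] and for estimation [26]; see also [9].

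**An idealized setup.** Suppose that all global labels except that of node 1 are revealed. One layer then becomes the *hinted block model*: $(G,\sigma)\sim\mathrm{SBM}_n(d,\theta)$, with independent hints $s_v\sim T_\varepsilon(\sigma_v,\cdot)$. We observe $(G,s_{-1})$ and wish to infer $s_1$.

### 2.1 Optimality of Belief Propagation in One Layer

The conjecture enters only through the following lemma.

**Lemma 2.2 (Weak hints give small overlap).** *Assume Conjecture 2.1 and let $d\theta^2<1$. For every $\delta>0$ there is $\varepsilon_1>0$ such that, for $\varepsilon\le\varepsilon_1$, every efficient algorithm mapping $(G,s)$ to a set $S$ satisfies $\mathbb P(\mathrm{ov}(S)>\delta)\to0$.*

*Proof.* See Section A.2. ∎

In the tree model, let $\mu_r^\alpha$ be the posterior of $\sigma_o$ when, in addition, each label at depth $r$ is revealed independently with probability $\alpha$. Thus $\mu_r^0=\mu_r$.

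**Lemma 2.3 (The tree model with weak hints).** *Let $\lambda=d\theta^2<1$.*

*(a) There are $\alpha,\varepsilon_2,\gamma\in(0,1)$ such that $\mathbb E\|\mu_r^\alpha-\mu_r\|^2\le\gamma^r$ for all $r$ and all $\varepsilon\le\varepsilon_2$.*

*(b) As $\varepsilon\to0$,*
$$I(d,\theta)=(1+O(\varepsilon))\,\frac{K\lambda}{4(1-\lambda)}\,\varepsilon^4 .$$

*Proof.* See Appendix C. ∎

**Definition 2.4 (Calibration).** A type $(d,\theta)$ is *calibrated against efficient tests* if there are positive numbers $\Delta_r\to0$ such that, in the hinted block model,
$$\limsup_{n\to\infty}\Big|\mathbb E\Big[f(G,s_{-1})\big(\mathbf 1\{\sigma_1=x\}-\mu_r(x)\big)\Big]\Big|\le\Delta_r \tag{3}$$
for all $r\ge2$, all $x\in[K]$ and all efficient $f$ with values in $[-1,1]$. Here $\mu_r$ is evaluated on $B_r(1)$. The type is *calibrated against all tests* if (3) holds without the efficiency restriction.

**Proposition 2.5 (Hardness implies calibration).** *Assume Conjecture 2.1 and let $d\theta^2<1$. For all sufficiently small $\varepsilon>0$, the type $(d,\theta)$ is calibrated against efficient tests.*

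*Proof.* See Section A.3. ∎

The idea is as follows. To an efficient test, the labels on the boundary of $B_r(1)$ look like independent draws from the output of a near-optimal efficient predictor. By Lemma 2.2 this output is weakly informative. By Lemma 2.3, weak information on the boundary does not reach the root.

### 2.2 Lower Bounds for Global Estimation

**Proposition 2.6 (Calibration implies the lower bound).** *Suppose every type is calibrated against efficient tests. Let $\eta>0$, and suppose $(1+\eta)\mathcal I\le\log n$. Then every efficient estimator satisfies*
$$\bar{\mathbb P}\Big(\mathcal L(\hat z,z^\star)\le e^{-(1+\eta)\mathcal I}\Big)\to0. \tag{4}$$
*If every type is calibrated against all tests, then (4) holds for every estimator.*

*Proof.* See Section A.4. ∎

**Theorem 2.7 (Computational lower bound).** *Assume Conjecture 2.1, and suppose $d\theta^2<1$ for every type. There is $\varepsilon_0=\varepsilon_0(K,\Theta)>0$ such that the following holds for all $\varepsilon\le\varepsilon_0$ and $\eta>0$. If $(1+\eta)\mathcal I\le\log n$, then every efficient estimator satisfies (4).*

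*Proof.* Combine Propositions 2.5 and 2.6, using that $\Theta$ is finite. ∎

*Remark.* The reductions behind these two propositions have polynomial overhead. Hence, if the conclusion of Lemma 2.2 is assumed only for polynomial-size circuits, Theorem 2.7 still holds for polynomial-size estimators.

**Theorem 2.8 (Unconditional lower bound).** *Suppose that $K=2$, or that every type satisfies $d\theta^2<K^{-2}$ or $d\theta^2>1+C_*\max\{\theta,K^{-1}\}\log K$, where $C_*$ is the absolute constant of [13, Theorem 1]. Let $\varepsilon\in(0,1)$ and $\eta>0$. If $(1+\eta)\mathcal I\le\log n$, then every estimator satisfies (4).*

*Proof.* Under these conditions *boundary irrelevance* holds, by [29] for $K=2$ and by [13, Theorem 1] otherwise. That is, given the tree and all hints to depth $r$, the mutual information between $\sigma_o$ and the labels at depth $r$ tends to zero.

By Pinsker's inequality, the two corresponding posteriors are asymptotically equal. Removing the hint of the root is a Lipschitz operation on posteriors, because $T_\varepsilon\ge\kappa$. Also $\mathbb E\|\mu_{r+1}-\mu_r\|\to0$ by martingale convergence. Hence $\mathbb E\|\mu_r^1-\mu_r\|\to0$.

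In the glued model of Lemma A.1(b), the law of $\sigma_1$ given $(G,s_{-1})$ and the boundary labels is $\mu_r^1$. So the left side of (3) is at most $\mathbb E\|\mu_r^1-\mu_r\|$ for every $f$. Apply Proposition 2.6. ∎

## 3 A Two-Stage Algorithm

The first $L_0=\lceil\sqrt L\rceil$ layers are used for initialization, and the others for refinement.

### 3.1 Stage I: Initialization via Semidefinite Programming

Let $\bar A$, $\bar d$ and $\bar g$ be the averages over $\ell\le L_0$ of $A^{(\ell)}$, $d_\ell$ and $\varepsilon^2d_\ell\theta_\ell$. With $J$ the all-ones matrix, put
$$M=\bar A-\frac{\bar d+\bar g(K/2-1)}{n}\,J .$$
Following [14], find $\hat X$ that maximizes $\langle M,X\rangle$, to within an additive error of one, over positive semidefinite $X$ with unit diagonal and entries in $[0,1]$.

Each $K$-tuple of nodes $(j_1,\dots,j_K)$ defines a labeling $i\mapsto\arg\max_k\hat X_{ij_k}$. Among these labelings, let $\tilde z$ be one whose co-membership matrix is closest to $\hat X$ in entrywise $\ell_1$ distance.

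### 3.2 Stage II: Node-Wise Refinement via Belief Propagation

Fix $r$. For each node $i$ and each layer $\ell>L_0$, evaluate $\nu_r$ on the neighborhood $B_r(i)$ in that layer, using $\tilde z$ as the hints. Call the result $\tilde\nu_i^{(\ell)}$. Output
$$\hat z_i=\arg\max_{c\in[K]}\sum_{\ell>L_0}\log\tilde\nu_i^{(\ell)}(c).$$
The running time is polynomial in $n$ and $L$.

## 4 Performance and Sharp Thresholds

### 4.1 Performance of the Two-Stage Algorithm

**Theorem 4.1 (Efficient upper bound).** *For all $K,\varepsilon,\Theta$ and every $\eta\in(0,1)$, there is $r$ such that the two-stage algorithm satisfies*
$$\inf_{z\in\mathcal Z_n}\mathbb P_z\Big(\mathcal L(\hat z,z)\le e^{-(1-\eta)\mathcal I}\Big)\to1 .$$

*Proof.* See Section B.1. ∎

### 4.2 Performance of Exhaustive Search

Call a type *$\delta$-solvable* if some estimator $\hat S(G)$, with no limit on computation, satisfies $\liminf_n\mathbb P(\mathrm{ov}(\hat S)>\delta)>\delta$ in $\mathrm{SBM}_n(d,\theta)$. By [5, Theorem 1], a type is $\delta$-solvable for some $\delta>0$ whenever
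$$d>\frac{2K\log K}{(1+(K-1)\theta)\log(1+(K-1)\theta)+(K-1)(1-\theta)\log(1-\theta)}. \tag{5}$$
One takes for $\hat S$ a random part of the partition found there. As $\theta\to0$, condition (5) becomes $d\theta^2>4\log K/(K-1)$. For every $K\ge11$ it is therefore compatible with $d\theta^2<1$. See [3] for further solvable types.

**Theorem 4.2 (Statistical upper bound).** *Suppose every type is $\delta$-solvable, and put $c_0=\delta^4/(10K^4)$. For every $\varepsilon\in(0,1)$ there is an estimator with*
$$\inf_{z\in\mathcal Z_n}\mathbb P_z\Big(\mathcal L(\hat z,z)\le e^{-c_0\varepsilon^2L}\Big)\to1 .$$

*Proof.* See Section B.2. ∎

### 4.3 Thresholds for Exact Recovery

A loss below $1/n$ is zero. The preceding theorems and Lemma 2.3(b) therefore give the following two statements.

**Corollary 4.3 (Sharp threshold).** *If $\liminf\mathcal I/\log n>1$, the two-stage algorithm achieves exact recovery with probability tending to one. If $\limsup\mathcal I/\log n<1$, the $\bar{\mathbb P}$-probability of exact recovery tends to zero for every efficient estimator in the setting of Theorem 2.7, and for every estimator in the setting of Theorem 2.8.*

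**Corollary 4.4 (Statistical–computational gap).** *Assume Conjecture 2.1. Let all layers have one $\delta$-solvable type with $d\theta^2<1$, let $\varepsilon\le\varepsilon_0$, and let $L=\lfloor\beta\log n\rfloor$ with*
$$\frac1{c_0\varepsilon^2}<\beta<\frac1{I}.$$
*The ratio of the two endpoints is of order $\varepsilon^{-2}$ as $\varepsilon\to0$. For every $\eta>0$, each of the following holds with $\bar{\mathbb P}$-probability tending to one.*

1. *The estimator of Theorem 4.2 makes no error.*
2. *The two-stage algorithm, with $r$ large enough, makes at most $n^{1-\beta I+\eta}$ errors.*
3. *Any given efficient estimator makes at least $n^{1-\beta I-\eta}$ errors.*

## Appendix A Proofs of Lower Bounds

### A.1 Neighborhoods

Fix $r$. Let $\mathsf T$ be the tree of the tree model, cut at depth $r$. Let $\mathsf T^\circ$ be its set of vertices of depth less than $r$, and let $w_1,\dots,w_k$ be its vertices of depth $r$.

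The *glued model* is built as follows. Take an independent hinted block model $(G',\sigma',s')$ on $n-|\mathsf T^\circ|$ nodes, called the *base*. Identify each $w_j$ with an independent uniform node $v_j$ of the class $\{v:\sigma'_v=\sigma_{w_j}\}$, which keeps its hint from the base. Call the root node 1, and name the other nodes at random.

The next lemma is a form of the usual local coupling [23].

**Lemma A.1.** *(a) Uniformly over $z\in\mathcal Z_n$, $i$ and $\ell$, the neighborhood $B_r(i)$ in layer $\ell$, marked with $(z^{(\ell)},z)$, is within total variation $o(1)$ of the tree model conditioned on $s_o=z_i$. It meets a fixed set $U\not\ni i$ with probability at most $C_r|U|/n$.*

*(b) The glued model is within total variation $o(1)$ of the hinted block model. Given the labeled tree, the law of the base and $(v_1,\dots,v_k)$ is within $o(1)$ of the law that has density*
$$K^k\prod_{j=1}^k\mathbf 1\{\sigma'_{v_j}=\sigma_{w_j}\} \tag{6}$$
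*with respect to a base with $k$ independent uniform nodes.*

*Proof.* (a) Explore breadth first. A node with layer label $x$ has an asymptotically Poisson number of new neighbors with layer label $y$ and global label $c$. The mean is $(1+o(1))\,d\,T_\theta(x,y)T_\varepsilon(y,c)$, and these counts are asymptotically independent. This is the tree model. The second claim follows by counting paths of length at most $r$.

(b) By (a), it suffices to condition on a fixed labeled neighborhood. The only information on the other nodes is then that they are not adjacent to $\mathsf T^\circ$. Their labels remain independent, and each probability changes by a factor $1+O(1/n)$. This costs $O(n^{-1/2})$ in total variation. So does replacing $n$ by $n-|\mathsf T^\circ|$ in the edge probabilities.

What remains is a hinted block model in which $k$ uniformly placed nodes are conditioned to have prescribed labels. This is (6). In the glued model, each factor $K$ in (6) is replaced by the inverse proportion of the corresponding class, which tends to $K$ in probability. ∎

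### A.2 Proof of Lemma 2.2

Choose $d^+$ with $d<d^+<\theta^{-2}$, and let $c$ be the constant of Conjecture 2.1 for $(d^+,\theta)$. Suppose an efficient algorithm has $\limsup\mathbb P(\mathrm{ov}(S)>\delta)>0$. We use it to cluster $G^+\sim\mathrm{SBM}_n(d^+,\theta)$ without hints.

Put each edge of $G^+$ into $G$ with probability $d/d^+$, and into $H$ otherwise. Then $G\sim\mathrm{SBM}_n(d,\theta)$.

Choose a set $R$ that contains each node independently with probability $\varepsilon$, and stop if $|R|>2\varepsilon n$. Give uniform hints to the nodes outside $R$. Run the algorithm on $G$ once for each labeling of $R$, with the same coins. The true labeling of $R$ yields hints with exactly the law $T_\varepsilon$. We thus obtain a list of at most $K^{2\varepsilon n}$ sets which, with non-vanishing probability, contains a set of overlap above $\delta$.

To select from the list, put
$$\chi_v=\mathbf 1\{v\in S\}-\frac{|S|}{n},\qquad \Psi(S)=\sum_{vw\in H}\chi_v\chi_w,\qquad V(S)=\sum_x\Big(f_x(S)-\frac{|S|}{n}\Big)^2 .$$
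Note that $\mathrm{ov}(S)^2/2\le V(S)\le K\,\mathrm{ov}(S)^2$.

Condition on $\sigma$, $G$ and the list. We may assume that $G$ has $O(n)$ edges and that the classes have sizes $n/K+o(n)$. Each non-edge $vw$ of $G$ lies in $H$ independently, with probability $(1+O(1/n))(d^+-d)KT_\theta(\sigma_v,\sigma_w)/n$. Since $\sum_v\chi_v=0$,
$$\mathbb E\,\Psi(S)=bnV(S)+o(n),\qquad b=\frac{(d^+-d)\theta}{2K}.$$
By Bernstein's inequality, $\Psi(S)$ deviates from its mean by more than $bn\delta^2/10$ with probability at most $2e^{-c_1n}$. The constant $c_1>0$ does not depend on $\varepsilon$.

Take $\varepsilon_1$ with $2\varepsilon_1\log K<\min(c,c_1)/2$. A union bound then covers the whole list. Hence, with non-vanishing probability, the set that maximizes $\Psi$ has $V\ge\delta^2/4$, and so has overlap at least $\delta/(2\sqrt K)$. The procedure has size at most $K^{2\varepsilon n}e^{o(n)}\le e^{cn}$. This contradicts the conjecture. ∎

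### A.3 Proof of Proposition 2.5

Take $\alpha,\varepsilon_2,\gamma$ from Lemma 2.3, and take $\varepsilon_1$ from Lemma 2.2 with $\delta=\alpha/K$. Let $\varepsilon\le\min(\varepsilon_1,\varepsilon_2)$. We prove (3) with $\Delta_r=2\gamma^{r/4}$.

Fix $r$, $x$ and $f$, and restrict $n$ to a subsequence that attains the upper limit in (3). By Lemma A.1 we may work in the glued model. Fix $\zeta,\tau>0$ and a finite set $\mathcal T$ of tree shapes with $\mathbb P(\mathsf T\in\mathcal T)\ge1-\zeta$. Write $\mathbb E_{\mathcal T}$ for expectation restricted to this event. In this section $C$ may depend on $\mathcal T$ but not on $\tau$.

**Step 1: a near-optimal predictor.** Fix one of the finitely many values of $|\mathsf T^\circ|$, and consider the base of the corresponding size. A *pin* is an independent uniform node together with its true label. A *predictor* is an efficient algorithm that receives $(G',s')$, a constant number of pins and a node $v$, and returns $p_v\in\mathbb R^K$. Its risk is $\mathbb E\|e_{\sigma'_v}-p_v\|^2$ for uniform $v$.

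Let $R_*$ be the infimum, over all predictors with any constant number of pins, of the lower limit of the risk along the subsequence. Choose a predictor $p$ whose lower limit is less than $R_*+\tau$. By fixing its coins, projecting onto the simplex and rounding, we may assume that $p$ is deterministic and takes values in a fixed finite subset $\Gamma$ of the simplex. Pass to a subsequence along which its risk converges. Do this for each base size in turn. Passing to further subsequences cannot decrease the lower limit of any risk.

Let $g\in[-1,1]^K$ be computed efficiently from the input of $p$ and any constant number of further pins. Put $a_n=\mathbb E\langle g,e_{\sigma'_v}-p_v\rangle$. Then $p+(a_n/K)g$ is a predictor, and its risk is smaller than that of $p$ by at least $a_n^2/K$. Hence
$$\limsup|a_n|\le\sqrt{K\tau}. \tag{7}$$

Now let $v_1,\dots,v_k$ be independent uniform nodes. Let $\Psi:[K]^k\to[-1,1]$ be computed efficiently from $(G',s')$, the pins of $p$ and these nodes. Replace the labels $\sigma'_{v_j}$ one at a time by independent draws from $p_{v_j}$. Each replacement is controlled by (7), with the other nodes serving as further pins. Therefore
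$$\Big|\mathbb E\,\Psi(\sigma'_{v_1},\dots,\sigma'_{v_k})-\mathbb E\sum_{y\in[K]^k}\Psi(y)\prod_jp_{v_j}(y_j)\Big|\le k\sqrt{K\tau}+o(1). \tag{8}$$

**Step 2: an efficient surrogate for the posterior.** Let $P(t,y,h)$ be the probability, in the tree model, of shape $t$, labels $y$, and hints $h$ on $\mathsf T^\circ\setminus\{o\}$. Define
$$\omega(a)=K^k\sum_{y:\,y_o=a}P(t,y,h)\prod_jp_{v_j}(y_{w_j}),\qquad \xi=\frac{\omega}{\sum_a\omega(a)} .$$
Thus $\xi$ is the output of BP with boundary messages $p_{v_j}$.

Let $g\in[-1,1]^K$ be any efficient function of $(t,h,G',s',v_1,\dots,v_k)$ and the pins of $p$. Apply (6) and then (8) for each of the finitely many triples $(t,y,h)$. This shows that $\mathbb E_{\mathcal T}\langle g,e_{\sigma_o}-\xi\rangle$ is within $C\sqrt\tau+o(1)$ of
$$\sum_{t\in\mathcal T}\sum_h\mathbb E\sum_a\omega(a)\langle g,e_a-\xi\rangle ,$$
where the $v_j$ are now uniform. The innermost sum is zero by the definition of $\xi$. Hence
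$$\big|\mathbb E_{\mathcal T}\langle g,e_{\sigma_o}-\xi\rangle\big|\le C\sqrt\tau+o(1). \tag{9}$$

**Step 3: the surrogate is close to $\mu_r$.** Condition on the shape, the base and the pins. Given the tree labels, the values $p_{v_j}$ are independent with laws $W(\cdot\mid\sigma_{w_j})$. Here $W(\cdot\mid a)$ is the empirical law of $p_v$ over the nodes of the base with label $a$.

The largest total variation distance between two rows of $W$ equals
$$\max_{\Gamma'\subseteq\Gamma}\mathrm{ov}\big(\{v:p_v\in\Gamma'\}\big).$$
An algorithm without pins can guess their labels, and it succeeds with a constant probability, independently of everything else. Lemma 2.2 therefore shows that this distance is at most $\alpha/K$ with probability $1-o(1)$.

On that event $\sum_{b\in\Gamma}\min_aW(b\mid a)\ge1-\alpha$. So $W(\cdot\mid a)=(1-\alpha)W_0+\alpha W_a$ for some probability laws $W_0,W_1,\dots,W_K$. The values $p_{v_j}$ can thus be generated from an observation that reveals each boundary label with probability $\alpha$. Both $\xi$ and $\mu_r$ are then functions of that observation, the hints $h$ and independent randomness. Conditioning on these replaces $e_{\sigma_o}$ by $\mu_r^\alpha$, and we get
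$$\mathbb E_{\mathcal T}\langle\xi-\mu_r,e_{\sigma_o}-\mu_r\rangle\le\sqrt2\,\mathbb E\|\mu_r^\alpha-\mu_r\|+o(1)\le\sqrt2\,\gamma^{r/2}+o(1).$$
Combining this with (9) for $g=\xi-\mu_r$ gives
$$\mathbb E_{\mathcal T}\|\xi-\mu_r\|^2\le\sqrt2\,\gamma^{r/2}+C\sqrt\tau+o(1).$$

Finally, apply (9) with $g=f\,e_x$. The left side of (3) is at most
$$\zeta+C\sqrt\tau+\big(\sqrt2\,\gamma^{r/2}+C\sqrt\tau\big)^{1/2}.$$
Let $\tau\to0$ and then $\zeta\to0$. ∎

### A.4 Proof of Proposition 2.6

We treat efficient estimators. For arbitrary estimators, drop every restriction on circuit size. By fixing its coins we may assume that the estimator is deterministic. Note that $L=O(\log n)$.

Fix $r\ge2$. For a label vector $z$, a node $i$ and $c\ne z_i$, let $z'$ be $z$ with $z_i$ replaced by $c$. Let $P_z^\ell$ be the law of the graph of layer $\ell$. Evaluate $\nu_r$ on $B_r(i)$ in that layer with hints $z$, and put
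$$\Lambda_\ell=\frac{\nu_r(c)}{\nu_r(z_i)},\qquad Q^\ell=\Lambda_\ell P_z^\ell,\qquad Q_{z,i,c}=\bigotimes_{\ell\le L}Q^\ell .$$
The finite measure $Q^\ell$ is what $P^\ell_{z'}$ would be if BP gave the true likelihood ratio. Since $\Lambda_\ell\le\kappa^{-1}$ and $P_z^\ell\le\kappa^{-1}P^\ell_{z'}$,
$$Q^\ell\le\kappa^{-2}P^\ell_{z'} . \tag{10}$$

**Step 1: conditioning on the global labels.** Let $b_n$ be a sufficiently large polynomial multiple of the size of the estimator. Let $D(z_{-i})$ be the supremum of $Q^\ell(f)-P^\ell_{z'}(f)$ over all types, all distinct values of $z_i$ and $c$, and all $[0,1]$-valued circuits $f$ of size at most $b_n$. It is nonnegative and depends only on the community sizes of $z_{-i}$.

Fix a type and values $z_1=a$ and $c$. There are polynomially many vectors of community sizes. So near-maximizers, one for each vector, can be combined into a single efficient test $f(G,s_{-1})$. Since $\Lambda\,\nu_r(a)=\nu_r(c)$, the average of $Q^\ell(f)-P^\ell_{z'}(f)$ over $z_{-1}$ equals
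$$K\,\mathbb E\big[\Lambda f\,(\mathbf 1\{s_1=a\}-\nu_r(a))\big]-K\,\mathbb E\big[f\,(\mathbf 1\{s_1=c\}-\nu_r(c))\big].$$
Given $(\sigma_1,G,s_{-1})$, the mean of $\mathbf 1\{s_1=a\}-\nu_r(a)$ is $\varepsilon(\mathbf 1\{\sigma_1=a\}-\mu_r(a))$. So (3) gives $\mathbb E D\le C\Delta_r+o(1)$, with $C$ independent of $r$.

Call $z\in\mathcal Z_n$ *regular* if $D(z_{-i})\le\sqrt{\Delta_r}$ for all $i$. If this fails for one node, it fails for that node's whole community. By Markov's inequality,
$$\bar{\mathbb P}(z^\star\text{ is not regular})\le C\sqrt{\Delta_r}+o(1). \tag{11}$$

**Step 2: tensorization.** Fix $q>1$ and $B>0$, and put $\tau=B\sqrt{\Delta_r}+\kappa^{-2}B^{1-q}$. Let $z$ be regular. Let $F$ be an event that can be decided from the output of the estimator by a circuit of fixed polynomial size. We claim that
$$Q_{z,i,c}(F)\le(1+\tau)^L\Big(\mathbb P_{z'}(F)^{1/q}+3Ln^{-2}\Big). \tag{12}$$

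First consider one layer. Let $g>0$, let $w$ be its norm in $L^q(P^\ell_{z'})$, and suppose that $\min\{g/(Bw),1\}$ has a circuit of size at most $b_n$. Regularity and (10) give
$$Q^\ell(g)\le Q^\ell(\min\{g,Bw\})+Q^\ell(g\mathbf 1\{g>Bw\})\le w+Bw\sqrt{\Delta_r}+\kappa^{-2}B^{1-q}w=(1+\tau)w. \tag{13}$$

Next define
$$h_\ell(y_1,\dots,y_\ell)=\int\mathbf 1_F\,dQ^{\ell+1}\cdots dQ^L .$$
Fix $y_1,\dots,y_{\ell-1}$. As a function of $y_\ell$, $h_\ell$ is the mean of $\mathbf 1_F\prod_{j>\ell}\Lambda_j$ over later layers drawn from $\mathbb P_z$. This integrand is at most $\kappa^{-L}=n^{O(1)}$. By Hoeffding's inequality and a union bound over the at most $2^{n^2}$ graphs $y_\ell$, some fixed sample of polynomial size approximates the mean within $n^{-2}$ for all $y_\ell$.

Hardwire this sample and add $2n^{-2}$. We obtain a circuit $g$ with $h_\ell+n^{-2}\le g\le h_\ell+3n^{-2}$. By the choice of $b_n$, (13) applies to $g$, so
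$$h_{\ell-1}\le(1+\tau)\big(\|h_\ell(y_1,\dots,y_{\ell-1},\cdot)\|_{L^q(P^\ell_{z'})}+3n^{-2}\big).$$
Take $L^q(\mathbb P_{z'})$ norms in the remaining variables. This gives $\|h_{\ell-1}\|_q\le(1+\tau)(\|h_\ell\|_q+3n^{-2})$. Since $h_0=Q_{z,i,c}(F)$ and $h_L=\mathbf 1_F$, iteration proves (12).

**Step 3: BP is misled at many nodes.** Given $z\in\mathcal Z_n$, let $\mathcal M$ be the set of nodes $i$ such that $\prod_\ell\Lambda_\ell\ge1$ for some $c\ne z_i$. Put $m'=ne^{-(1+\eta/4)\mathcal I}$. We show that $\mathbb P_z(|\mathcal M|\ge m')\to1$, uniformly in $z$.

Fix $i$ and $c$. The variables $\log\Lambda_\ell$ are independent and bounded. By Lemma A.1(a), their cumulant generating functions converge, with their derivatives, to
$$\psi(t)=\log\Big(K\,\mathbb E\big[\nu_r(1)^{1-t}\nu_r(2)^t\big]\Big)$$
for the corresponding type. This function is strictly convex and symmetric about $1/2$, and $\psi(1/2)=-I_r$.

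Tilt the law with parameter $t=1/2+\zeta$, for small $\zeta>0$. Each limiting tilted mean lies in $(0,C\zeta]$. By Chebyshev's inequality, the tilted sum lies in $[0,2C\zeta L]$ with probability $1-o(1)$. Undoing the tilt and using $I_r\le I$ gives
$$\mathbb P_z(i\in\mathcal M)\ge\exp(-\mathcal I-2C\zeta L-o(L)).$$
As $\zeta$ is arbitrary, $\mathbb E|\mathcal M|\ge ne^{-\mathcal I-o(L)}$. This exceeds $2m'$, and it also exceeds a positive power of $n$.

For concentration, generate the edges from independent uniform variables $U^{(\ell)}_{vw}$. Let $\bar a/n$ bound all edge probabilities. Let $G^+_\ell$ be the graph of pairs with $U^{(\ell)}_{vw}\le\bar a/n$. Outside an event of probability $n^{-10}$, all these graphs have degrees at most $\log n$, and so their balls of radius $r$ have at most $b=(1+\log n)^r$ nodes.

On this event, resample one layer label or one variable $U^{(\ell)}_{vw}$. Only nodes within $G_\ell^+$-distance $r$ of the nodes involved can leave $\mathcal M$, and there are at most $2b$ of them. A variable $U^{(\ell)}_{vw}$ matters only if its old or new value is at most $\bar a/n$. So for each node, the expected number of variables whose resampling affects it is at most $Lb(1+\bar a+\log n)$.

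Let $\mathcal M^{(j)}$ be the set obtained after resampling the $j$th variable. The Efron–Stein inequality gives
$$\operatorname{Var}|\mathcal M|\le\sum_j\mathbb E\big(|\mathcal M|-|\mathcal M^{(j)}|\big)_+^2\le2Lb^2(1+\bar a+\log n)\,\mathbb E|\mathcal M|+1 .$$
Chebyshev's inequality now proves the claim.

**Step 4: counting.** Put $m=\lfloor ne^{-(1+\eta)\mathcal I}\rfloor$, so that $1\le m=o(m')$. Let $F_{z,i}$ be the event that, for some permutation $\pi$, the vector $\pi(\hat z)$ differs from $z$ in at most $m$ places and agrees with $z$ at $i$.

On the event $\prod_\ell\Lambda_\ell\ge1$ we have $Q_{z,i,c}\ge\mathbb P_z$. Therefore
$$\sum_{i,c}Q_{z,i,c}(F_{z,i})\ge\sum_i\mathbb P_z(F_{z,i},\,i\in\mathcal M)\ge(m'-m)\,\mathbb P_z\big(n\mathcal L\le m,\ |\mathcal M|\ge m'\big). \tag{14}$$

Now fix $z'$ and the data. Consider the triples $(z,i,c)$ with $z\in\mathcal Z_n$ that produce $z'$ and for which $F_{z,i}$ occurs. For each of them, $\pi(\hat z)$ is within Hamming distance $m+1=o(n)$ of the nearly balanced vector $z'$. This determines $\pi$. Moreover, $i$ is a place where $\pi(\hat z)$ and $z'$ differ, and $z_i=\pi(\hat z_i)$. So there are at most $m+1$ such triples, and
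$$K^{-n}\sum_{z\in\mathcal Z_n}\sum_{i,c}\mathbb P_{z'}(F_{z,i})\le m+1. \tag{15}$$

Take $q=(1+\eta)/(1+3\eta/4)$. Choose $B$ large. Then, for all large $r$, we have $(1+\tau)^L\le e^{\eta\mathcal I/4}$. Sum (12) over regular $z$ and all $i,c$ with weights $K^{-n}/(Kn)$, whose total is at most one. By (14), (15) and the concavity of $t\mapsto t^{1/q}$,
$$\frac{m'-m}{Kn}\,\bar{\mathbb P}\big(z^\star\text{ regular},\ n\mathcal L\le m,\ |\mathcal M|\ge m'\big)\le e^{\eta\mathcal I/4}\Big[\Big(\frac{m+1}{n}\Big)^{1/q}+\frac{3L}{n^2}\Big]\le3e^{-(1+\eta/2)\mathcal I}.$$
The probability on the left is thus $O(e^{-\eta\mathcal I/4})=o(1)$. With (11) and Step 3, we obtain $\limsup\bar{\mathbb P}(n\mathcal L\le m)\le C\sqrt{\Delta_r}$. Let $r\to\infty$. ∎

## Appendix B Proofs of Upper Bounds

All estimates in this appendix are uniform over $z\in\mathcal Z_n$.

### B.1 Proof of Theorem 4.1

**Stage I.** Let $Z_{ij}=\mathbf 1\{z_i=z_j\}$ and $M_0=(K\bar g/n)(Z-J/2)$. Since $T_\varepsilon T_\theta T_\varepsilon=T_{\varepsilon^2\theta}$, we have $\mathbb EM=M_0$ off the diagonal.

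Let $A'$ be the mean of $\bar A$ given the layer labels. Bernstein's inequality and a union bound over $4^n$ pairs of sign vectors give $\|\bar A-A'\|_{\infty\to1}\le Cn/\sqrt{L_0}$ with probability $1-o(1)$. Each entry of $A'-\mathbb E\bar A$ is an average of $L_0$ independent centered terms of size $O(1/n)$. So the expected entrywise $\ell_1$ norm of this matrix is at most $Cn/\sqrt{L_0}$. Hence $\|M-M_0\|_{\infty\to1}=o_P(n)$.

The matrix $Z$ is feasible. Near-optimality of $\hat X$ and Grothendieck's inequality give
$$\frac{K\bar g}{2n}\|Z-\hat X\|_1=\langle M_0,Z-\hat X\rangle\le1+\langle M-M_0,\hat X-Z\rangle\le1+4\|M-M_0\|_{\infty\to1}.$$
Thus $\|Z-\hat X\|_1=o_P(n^2)$.

Each community then contains a node whose column of $\hat X$ has $\ell_1$ error $o_P(n)$. The corresponding tuple gives a labeling with $o_P(n)$ errors. So the co-membership matrix of $\tilde z$ is within $o_P(n^2)$ of $Z$. This forces almost all of each community into one class of $\tilde z$, and different communities into different classes. Hence $\mathcal L(\tilde z,z)=o_P(1)$.

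**Stage II.** Condition on the first $L_0$ layers. After relabeling, we may assume that $\tilde z$ differs from $z$ on a fixed set of size $o(n)$. By Lemma A.1(a) and the bound $\nu_r\ge\kappa$, for $\ell>L_0$ and $c\ne z_i$,
$$\mathbb E\sqrt{\tilde\nu_i^{(\ell)}(c)/\tilde\nu_i^{(\ell)}(z_i)}=K\,\mathbb E\sqrt{\nu_r(1)\nu_r(2)}+o(1)=e^{-I_r(d_\ell,\theta_\ell)}+o(1).$$
These layers are independent. By Markov's inequality,
$$\mathbb P(\hat z_i\ne z_i)\le K\exp\Big(-\sum_{\ell>L_0}I_r(d_\ell,\theta_\ell)+o(L)\Big).$$
Choose $r$ with $I_r\ge(1-\eta/4)I$ for every type. The conditional expected loss is then at most $e^{-(1-\eta/2)\mathcal I}$ for large $n$. A second use of Markov's inequality completes the proof. ∎

### B.2 Proof of Theorem 4.2

Run Stage I and condition on $\tilde z$ as above. Split the nodes at random into halves $V_1,V_2$, and condition on the split. We may assume that each cell $V_h\cap z^{-1}(a)$ has $n/(2K)+o(n)$ nodes. Let $g_{h,a}(S)$ be the proportion of this cell that lies in $S$. Let $\tilde g_{h,a}(S)$ be the same quantity computed from $\tilde z$. The two differ by $o(1)$, uniformly in $S$.

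**A short list for each layer.** Consider a layer $\ell>L_0$, with graph $G$ and labels $\sigma$. We may take its estimator $\hat S$ to be deterministic. Draw a uniform permutation $\Pi$ of the nodes. Form the list consisting of the empty set and all sets $\Pi^{-1}\hat S(G'')$, where $G''$ differs from $\Pi G$ in at most $n^{3/4}$ pairs. The list has size $\exp(O(n^{3/4}\log n))$.

The vector $\Pi\sigma$ is exchangeable, with class sizes $n/K+O_P(n^{2/3})$. So $(\Pi G,\Pi\sigma)$ can be coupled with a sample of $\mathrm{SBM}_n(d_\ell,\theta_\ell)$ so that they differ in $O_P(n^{2/3})$ labels and pairs. Fix $a<c$. By solvability and symmetry of the labels, with probability at least $\delta/K^2-o(1)$ the list contains a set with $f_a-f_c\ge\delta-o(1)$.

Next, condition on $\Pi G$, on $\Pi\sigma$, and on the number of nodes with each layer label in each cell. The cell memberships are then uniformly arranged within each class of $\Pi\sigma$. Apply Hoeffding's inequality for sampling without replacement, with a union bound over the list. With probability $1-o(1)$, every listed set satisfies
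$$g_{h,a}(S)=\sum_xT_\varepsilon(a,x)f_x(S)+o(1)\qquad\text{for all }h,a. \tag{16}$$
In particular $g_{h,a}-g_{h,c}=\varepsilon(f_a-f_c)+o(1)$.

**Voting.** Let $i\in V_1$; the other half is treated symmetrically. Choose the listed set $S$ that maximizes $\tilde g_{2,a}-\tilde g_{2,c}$, breaking ties by a fixed order on $\Pi S$. The maximum is nonnegative because the empty set is listed. Put
$$X_\ell=\mathbf 1\{i\in S\}-\tfrac12\big(\tilde g_{2,a}(S)+\tilde g_{2,c}(S)\big).$$

The law of this construction is invariant under permutations of the cell of $i$. So in $\mathbb EX_\ell$ we may replace $\mathbf 1\{i\in S\}$ by $g_{1,z_i}(S)$. By (16), if $z_i=a$ then
$$\mathbb EX_\ell=\tfrac12\,\mathbb E\big[\tilde g_{2,a}(S)-\tilde g_{2,c}(S)\big]+o(1)\ge\frac{\varepsilon\delta^2}{2K^2}-o(1).$$
If $z_i=c$, the same bound holds for $-\mathbb EX_\ell$.

Say that $a$ beats $c$ if $\sum_{\ell>L_0}X_\ell>0$, and that $c$ beats $a$ otherwise. Output the label that beats all others, if there is one. The $X_\ell$ are independent and lie in $[-1,1]$. Hoeffding's inequality gives
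$$\mathbb P(\hat z_i\ne z_i)\le K\exp\Big(-(1-o(1))\frac{\varepsilon^2\delta^4L}{8K^4}\Big).$$
Markov's inequality completes the proof. ∎

## Appendix C Properties of the Tree Model

We prove Lemma 2.3. Constants here depend only on $K$, $d$ and $\theta$.

**Passing information across one edge.** Let $\sigma$ be uniform and $\sigma'\sim T_\theta(\sigma,\cdot)$. Let $O$ be an observation of $\sigma$, with posterior $b$. Let $Y'$ be an observation of $\sigma'$, with posterior $m'$, such that $O-\sigma-\sigma'-Y'$ is a Markov chain. Let $Y$ be a function of $Y'$, with posterior $m$.

The posterior of $\sigma$ given $(O,Y)$ is $\Phi(b,m)$, where
$$\Phi(b,m)(x)=\frac{b(x)\,(T_\theta m)(x)}{\langle b,T_\theta m\rangle}.$$
The denominator is at least $(1-\theta)/K$, so $\Phi$ is smooth on the product of two simplices. Also $\Phi(u,m)=T_\theta m$. Hence
$$\big\|\Phi(b,m')-\Phi(b,m)-\theta(m'-m)\big\|\le C\|b-u\|\,\|m'-m\| .$$
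The law of $(O,Y')$ has density $K\langle b,T_\theta m'\rangle=1+O(\|b-u\|)$ with respect to the product of its marginals. Integrating under that product gives, for some constant $C_0$,
$$\Big|\mathbb E\|\Phi(b,m')-\Phi(b,m)\|^2-\theta^2\,\mathbb E\|m'-m\|^2\Big|\le C_0\,\mathbb E\|b-u\|\cdot\theta^2\,\mathbb E\|m'-m\|^2. \tag{17}$$

**Messages stay weak.** Choose $\alpha\in(0,1)$ with $\gamma=\lambda(1+C_0\sqrt\alpha)<1$, and suppose that $\varepsilon^2<(1-\gamma)\alpha$. Reveal the boundary labels with probability $\alpha'\le\alpha$.

Consider a vertex $h$ levels above the boundary, and its posterior given its subtree, including its own hint when $h\ge1$. Let $\chi_h$ be the mean squared distance of this posterior from $u$. Then $\chi_0\le\alpha$. We show by induction that $\chi_h\le\alpha$ for all $h$.

Let the children of a vertex at height $h+1$ arrive as a rate-one Poisson process on $[0,d]$. Let $\varphi(t)$ be the mean squared distance from $u$ of the posterior given its hint and the subtrees that have arrived by time $t$. Then $\varphi(0)=\varepsilon^2(K-1)/K$ and $\varphi(d)=\chi_{h+1}$. By orthogonality of martingale increments, $\varphi'(t)$ is the mean squared change caused by one more child. So (17) with $m=u$ gives
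$$\big|\varphi'(t)-\theta^2\chi_h\big|\le C_0\sqrt{\varphi(t)}\,\theta^2\chi_h. \tag{18}$$
If $\varphi$ first reached $\alpha$ at some $t\le d$, then (18) would give $\alpha\le\varepsilon^2+\gamma\alpha<\alpha$. Hence $\chi_{h+1}\le\alpha$.

**Proof of (a).** For a boundary vertex $w$, let $\mu^{w+}$ and $\mu^{w-}$ be the root posteriors with the label of $w$ revealed and hidden. Differentiating in the revealing probability gives
$$\frac{\partial}{\partial\alpha'}\,\mathbb E\|\mu_r^{\alpha'}\|^2=\mathbb E\sum_w\|\mu^{w+}-\mu^{w-}\|^2 .$$
By the Mecke formula for Poisson offspring, the right side is $d^r$ times the corresponding expectation in a tree with a distinguished path from $o$ to $w$. In that tree, each vertex of the path other than $w$ has a further $\mathrm{Poisson}(d)$ family of ordinary subtrees.

At such a vertex, let $O$ consist of these subtrees and its hint, if the hint is observed. By the previous step, $\mathbb E\|b-u\|\le\sqrt\alpha$. Apply (17) along the $r$ edges of the path. The derivative is at most
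$$d^r\big(\theta^2(1+C_0\sqrt\alpha)\big)^r=\gamma^r .$$
Integrating over $\alpha'\in[0,\alpha]$ gives
$$\mathbb E\|\mu_r^\alpha-\mu_r\|^2=\mathbb E\|\mu_r^\alpha\|^2-\mathbb E\|\mu_r\|^2\le\gamma^r .$$

**Proof of (b).** Take $\alpha'=0$. For small $\varepsilon$ we may use $\alpha=2\varepsilon^2/(1-\lambda)$ above. Then (18) gives
$$\chi_{h+1}=\frac{K-1}{K}\,\varepsilon^2+(1+O(\varepsilon))\lambda\chi_h .$$
The sequence $\chi_h$ is nondecreasing, so it converges, and its limit is $(1+O(\varepsilon))\frac{K-1}{K(1-\lambda)}\varepsilon^2$. At the root the same computation applies with $\varphi(0)=0$. Thus
$$\lim_r\mathbb E\|\mu_r-u\|^2=(1+O(\varepsilon))\,\frac{K-1}{K}\cdot\frac{\lambda}{1-\lambda}\,\varepsilon^2 .$$

Now $\nu_r=u+\varepsilon(\mu_r-u)$. By symmetry, $\mathbb E(\mu_r(1)-\mu_r(2))^2=\frac{2}{K-1}\mathbb E\|\mu_r-u\|^2$. Therefore
$$1-e^{-I_r}=\frac K2\,\mathbb E\Big(\sqrt{\nu_r(1)}-\sqrt{\nu_r(2)}\Big)^2=(1+O(\varepsilon))\,\frac{K^2\varepsilon^2}{4(K-1)}\,\mathbb E\|\mu_r-u\|^2 .$$
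Letting $r\to\infty$ proves (b). ∎
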